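\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ALG}{\operatorname{ALG}}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\Cost}{\operatorname{Cost}}
\newcommand{\diff}[1]{\,\mathrm{d}#1}

\title{Set Cover with Delay -- A Short Proof that\\ Clairvoyance is not Required}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Azar, Chiplunkar, Kutten and Touitou showed that set cover with delay (SCD) has a non-clairvoyant, polynomial-time, randomized algorithm which is $O(\log k\cdot\log n)$-competitive, where $n$ is the number of elements and each element lies in at most $k$ sets. We give a short, self-contained proof of this theorem. Our algorithm consists of one rule for raising weights and one rule for buying sets. Its analysis takes two lemmas, and uses neither linear programming nor probability.

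The proof gives somewhat more: the algorithm is deterministic, and $n$ can be replaced by the size of the largest set.
\end{abstract}

\section{Introduction}

An online problem with delay asks an algorithm to balance two costs. Serving requests is expensive, so it pays to wait and serve many at once, but every waiting request runs up a delay cost. A \emph{clairvoyant} algorithm learns the whole delay function of a request when the request arrives. A \emph{non-clairvoyant} algorithm only sees delay as it accrues.

In set cover with delay (SCD), requests arrive on the elements of a known set system. A purchase of a set serves the requests that are waiting on its elements at that moment. It does nothing for later requests, so the same set may be needed many times.

Carrasco \textit{et al.}~\cite{CPSV} gave a clairvoyant algorithm for SCD whose ratio is logarithmic in the number of requests. Azar, Chiplunkar, Kutten and Touitou~\cite{ACKT} then proved that a non-clairvoyant randomized algorithm can be $O(\log k\cdot\log n)$-competitive in polynomial time. Their proof has several stages. A fractional algorithm buys each set at the maximum of exponential demands, one for each prefix of the request sequence. It is analyzed through the dual of a continuous linear program. Its output is then rounded with random thresholds, which are analyzed by Wald's equation and supplemented by fallback purchases. Finally, requests are grouped into phases to remove the dependence on their number. Le, Umboh and Xie~\cite{LUX} later derandomized this algorithm at a constant loss in the ratio.

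In this paper, we prove the theorem of~\cite{ACKT} directly, by a deterministic algorithm with a one-page analysis.

\subsection{Our Results}

Let $n$ be the number of elements and $m$ the number of sets. Let $k\le m$ be the largest number of sets containing a single element, and let $\Delta\le n$ be the largest size of a set. Logarithms are to base $2$.

We present a deterministic, non-clairvoyant, polynomial-time algorithm for SCD with competitive ratio
\[
\bigl(1+4\log(2\Delta)\bigr)\cdot\log(4k).
\]
For $k,n\ge2$ this is $O(\log k\cdot\log n)$, and hence $O(\log m\cdot\log n)$, which is the main theorem of~\cite{ACKT}. As in that paper, prices and continuous delay functions are arbitrary, requests may be left unserved, and the guarantee holds even against the fractional optimum. We do not revisit the lower bounds of~\cite{ACKT} or its result on vertex cover.

\subsection{Our Techniques}

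We keep the outline of the fractional analysis in~\cite{ACKT}: purchases are charged to the algorithm's own delay, and delay is charged to the optimum by bounding the quantity in their dual constraint. Two ingredients let us carry out both charges on the integral algorithm itself.

The first is a \textbf{weight for every element and every set containing it}. It records how much of the set has been ``fractionally bought'' since the element was last covered. Delay on an element raises each of its sets in proportion to these weights. This is the usual multiplicative update for online covering~\cite{AAABN,BN}, restricted to a window of time. Gupta, Kumar and Panigrahi~\cite{GKP} use the same device for caching with time windows, where they raise the latest variable in proportion to the total over an interval. With this update, no ordering of requests and no maximum over requests is needed.

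The second is a \textbf{bid for every element}, exponential in its total weight. We buy a set as soon as the bids of its elements reach its price. Exponential potentials on uncovered elements are due to Alon \textit{et al.}~\cite{AAABN}, and the rule is in the spirit of Young's derivation of greedy algorithms from randomized rounding~\cite{Young}. The rule keeps the bids on every set below its price. This one invariant limits the growth of the total bid, which bounds the buying cost. It also caps the weights, which bounds the delay. Thus no thresholds, phases or fallback purchases are needed.

\subsection{Other Related Work}

Deterministic $O(\log m\cdot\log n)$-competitiveness for non-clairvoyant SCD was first obtained in~\cite{LUX}. We know that work only through its stated result, so we claim no priority for the buying rule or for the dependence on $\Delta$. Our contribution is the short proof of the entire theorem.

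Classic online set cover~\cite{AAABN} reduces to non-clairvoyant SCD~\cite{ACKT}. For the classic problem, randomized bounds in terms of $k$ and $\Delta$ appear in~\cite{BD}. Korman~\cite{Korman} showed that the product $\log m\cdot\log n$ is necessary in polynomial time unless $\mathrm{NP}\subseteq\mathrm{BPP}$. Levin~\cite{Levin} recently proved an unconditional bound, weaker by $\log\log$ factors, when the elements are not known in advance. For later upper and lower bounds on clairvoyant SCD, see~\cite{AT,Touitou}. Our proof relies on none of these results.

\subsection*{Paper Organization}

Section~\ref{sec:prelim} fixes the model. Section~\ref{sec:alg} describes the algorithm and bounds its competitive ratio and running time.

\section{Preliminaries}\label{sec:prelim}

The elements, the sets and their prices $c(S)>0$ are known in advance, and every element lies in some set. The input consists of $N$ requests, where $N$ is not known to the algorithm. A request $q$ is released on an element at time $r_q$. It is \emph{pending} until the first purchase, at time $r_q$ or later, of a set containing that element. While pending, it incurs delay at a rate $d_q(t)\ge0$, so that its accumulated delay is continuous and nondecreasing. A request that is never served keeps incurring delay. For a solution $A$, we write $\Cost_A^p$ for the total price of its purchases, $\Cost_A^d$ for its total delay, and $\Cost_A$ for their sum.

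For an element $e$, let $c_e$ be the price of the cheapest set containing $e$, and let $\delta_e=c_e/(2\Delta)$. Since $c_e\le c(S)$ for $e\in S$, and $|S|\le\Delta$, every set $S$ satisfies
\begin{equation}\label{eq:small}
\sum_{e\in S}\delta_e\le\frac{c(S)}{2}.
\end{equation}
We write $L=\log(2\Delta)$, and note that $L\le\Delta$. By convexity,
\begin{equation}\label{eq:convex}
2^u\le1+u\qquad\text{for }0\le u\le1.
\end{equation}

\section{The Non-Clairvoyant Algorithm for SCD}\label{sec:alg}

\textbf{Description of the algorithm.} For every element $e$, the algorithm $\ALG$ keeps a \emph{counter} $z_e$, and a \emph{weight} $x_{e,S}$ for each set $S\ni e$. To \emph{reset} $e$ is to set its counter to $0$ and each of its weights to $1/k$. The weights determine the total weight $x_e$ and the \emph{bid} $w_e$ of the element, and the total bid $w(S)$ on a set:
\[
x_e=\sum_{S\ni e}x_{e,S},\qquad
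w_e=c_e\cdot(2\Delta)^{x_e-2},\qquad
w(S)=\sum_{e\in S}w_e .
\]

\noindent\fbox{\begin{minipage}{\dimexpr\linewidth-2\fboxsep-2\fboxrule\relax}
Initially, reset every element. The counter $z_e$ grows with the delay incurred by the pending requests on $e$. Whenever it reaches $\delta_e$, set $z_e=0$ and perform the following \emph{update at $e$}.
\begin{enumerate}
\item\label{step:raise} For every set $S\ni e$, compute $a_S=x_{e,S}\cdot\delta_e/c(S)$, and add $a_S$ to $x_{f,S}$ for all $f\in S$.
\item\label{step:buy} While some set $S$ has $w(S)\ge c(S)$, buy $S$ and reset all of its elements.
\end{enumerate}
\end{minipage}}

\medskip
Counters that fill simultaneously are handled one at a time, and a counter that is reset in the meantime triggers no update. The algorithm sees only past delay, so it is non-clairvoyant.

Intuitively, $a_S$ is a fraction of $S$ bought on behalf of $e$, which benefits all elements of $S$. As an element collects such fractions, its bid rises. By the time its total weight is $2$, it bids enough to pay for its cheapest set alone.

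Weights are always at least $1/k$, so no bid is ever below its reset value. A reset leaves $x_e\le1$, and thus $w_e\le\delta_e$. By \eqref{eq:small}, we have $w(S)\le c(S)/2$ initially and after each purchase of $S$. Hence Step~\ref{step:buy} buys each set at most once and terminates. It follows that at the start of every update,
\begin{equation}\label{eq:inv}
w(S)<c(S)\ \text{ for every set }S,
\qquad\text{and}\qquad
x_e<2\ \text{ for every element }e.
\end{equation}
The second inequality comes from applying the first to the cheapest set containing $e$, which gives $w_e<c_e$.

The remainder of this section proves the following theorem.

\begin{thm}\label{thm:main}
The deterministic, non-clairvoyant algorithm $\ALG$ runs in polynomial time, and on every input
\[
\Cost_{\ALG}\le\bigl(1+4\log(2\Delta)\bigr)\cdot\log(4k)\cdot\Cost_{\OPT}.
\]
\end{thm}

\subsection{Charging Purchases to Delay}

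\begin{lem}\label{lem:buy}
$\Cost^p_{\ALG}\le4L\cdot\Cost^d_{\ALG}$.
\end{lem}

\begin{proof}
Consider the total bid $\Phi=\sum_f w_f$, which is never below its initial value. Buying $S$ takes $w(S)$ from at least $c(S)$ to at most $c(S)/2$, and so lowers $\Phi$ by at least $c(S)/2$. Thus $\Cost^p_{\ALG}$ is at most twice the total increase of $\Phi$ in Step~\ref{step:raise}. Each update at $e$ uses up $\delta_e$ units of delay from the counter $z_e$. It therefore suffices to show that Step~\ref{step:raise} of such an update raises $\Phi$ by at most $2L\delta_e$.

Put $a_S=0$ for sets not containing $e$. By \eqref{eq:inv},
\[
\sum_S a_S\,c(S)=\delta_e x_e\le2\delta_e,
\qquad\text{and hence}\qquad
\sum_S a_S\le\frac{2\delta_e}{c_e}=\frac1\Delta\le\frac1L .
\]
The total weight of an element $f$ grows by $b_f=\sum_{S\ni f}a_S\le1/L$. Its bid is thus multiplied by $2^{Lb_f}$, which is at most $1+Lb_f$ by \eqref{eq:convex}. In terms of the bids at the start of the update, $\Phi$ grows by at most
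\[
L\sum_f b_f\,w_f=L\sum_S a_S\,w(S)\le L\sum_S a_S\,c(S)\le2L\delta_e ,
\]
where the first inequality is again \eqref{eq:inv}.
\end{proof}

\subsection{Charging Delay to the Optimum}

The next lemma bounds the delay that the optimum can save by a single purchase.

\begin{lem}\label{lem:delay}
Fix a set $S$ and a time $\tau$, and let $Q$ consist of the requests released on elements of $S$ at or before $\tau$. The delay that $\ALG$ incurs on $Q$ after time $\tau$ is at most $\log(4k)\cdot c(S)$.
\end{lem}

\begin{proof}
Call an update at $e$ \emph{relevant} if it occurs after time $\tau$, and a request of $Q$ is pending on $e$ when it starts. Suppose that the relevant updates occur at $e_1,e_2,\dots$, in this order. Let $u_i=\delta_{e_i}/c(S)\le1/2$, and let $y_i$ be the value of $x_{e_i,S}$ at the start of the $i$'th relevant update. That update adds $u_iy_i$ to $x_{f,S}$ for every $f\in S$.

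When the $i$'th relevant update starts, $e_i$ has not been reset after $\tau$, since a reset would have served all requests of $Q$ on it. Its weight therefore includes all the earlier additions, that is, $y_i\ge\frac1k+\sum_{j<i}u_jy_j$. Using \eqref{eq:inv}, induction on $i$, and \eqref{eq:convex}, in this order, we get
\[
2>y_i\ge\frac1k\prod_{j<i}(1+u_j)\ge\frac1k\cdot2^{\sum_{j<i}u_j}.
\]
Thus $\sum_{j<i}u_j\le\log(2k)$ for every $i$. Allowing for one last term, we have $\sum_j u_j\le\log(2k)+\frac12$.

Now take any $e\in S$. From time $\tau$ on, and for as long as a request of $Q$ is pending on $e$, the counter $z_e$ is emptied only by relevant updates. The delay on $e$ in this period is therefore at most $\delta_e$ for each relevant update at $e$, plus at most $\delta_e$ left in the counter. Summing over $e\in S$ and using \eqref{eq:small}, the delay in question is at most
\[
c(S)\sum_j u_j+\sum_{e\in S}\delta_e\le\bigl(\log(2k)+1\bigr)\cdot c(S).\qedhere
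\]
\end{proof}

The competitive ratio follows from the two lemmas.

\begin{proof}[Proof of the bound in Theorem~\ref{thm:main}]
Any delay that $\ALG$ incurs on a request which is still pending in $\OPT$ is also paid by $\OPT$. All other delay of $\ALG$ is incurred on a request that $\OPT$ has already served, by buying some set $S$ at some time $\tau$. By Lemma~\ref{lem:delay}, each such purchase accounts for at most $\log(4k)\cdot c(S)$. Hence
\[
\Cost^d_{\ALG}\le\Cost^d_{\OPT}+\log(4k)\cdot\Cost^p_{\OPT}\le\log(4k)\cdot\Cost_{\OPT},
\]
and Lemma~\ref{lem:buy} gives $\Cost_{\ALG}\le(1+4L)\cdot\Cost^d_{\ALG}$.
\end{proof}

\begin{rem}
The same bound holds against a fractional solution. Such a solution buys each set $S$ at some rate $\xi_S(t)\ge0$, and pays delay $p_q(t)d_q(t)$ for each request $q$, where $p_q(t)\ge0$ and
\[
1\le p_q(t)+\sum_{S}\int_{r_q}^t\xi_S(\tau)\diff{\tau}.
\]
The sum is over the sets containing the element of $q$. Multiply this inequality by $d_q(t)$, integrate over the times at which $q$ is pending in $\ALG$, and sum over $q$. The left side becomes $\Cost^d_{\ALG}$. On the right, the first term is at most the fractional delay cost, and the coefficient of $\xi_S(\tau)$ is the quantity bounded in Lemma~\ref{lem:delay}.
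\end{rem}

\subsection{Running Time}

The algorithm acts only when a counter fills. Each update takes a number of arithmetic operations and exponentiations that is polynomial in $n$ and $m$. The following proposition thus completes the proof of Theorem~\ref{thm:main}.

\begin{prop}
There are at most $N\cdot(1+2\Delta\log(2k))$ updates.
\end{prop}

\begin{proof}
Let $S$ be the cheapest set containing $e$. Each update at $e$ multiplies $x_{e,S}$ by $1+\frac1{2\Delta}\ge2^{1/(2\Delta)}$. This weight is $1/k$ after a reset, and is below $2$ whenever an update starts. So at most $1+2\Delta\log(2k)$ updates at $e$ start between one reset of $e$ and the next, or after the last one. If such a period contains an update at $e$, then some request on $e$ incurs delay during it. That request is pending in no other period, so there are at most $N$ such periods over all elements.
\end{proof}

\begin{rem}
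For rational prices, exponentiation can be avoided. Round $L$ up to an integer, which is still at most $\Delta$. Store each bid $w_f$ explicitly, reset it to $\delta_f$, and multiply it by $1+Lb_f$ in Step~\ref{step:raise}. By \eqref{eq:convex}, the stored bid stays at least $c_f(2\Delta)^{x_f-2}$. Hence \eqref{eq:inv} and both lemmas hold with the same proofs, and all weights and bids are rationals of polynomial length.
\end{rem}

\end{document}
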